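\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\IDR}{\mathbf{IDR}}
\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\Reg}{\mathbf{Reg}_{\Z}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\CMon}{\mathbf{CommMon}}
\newcommand{\Rig}{\mathbf{Rig}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\Vect}{i\mathtt{Vect}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
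\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The multiplicative Beilinson regulator\\ and the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and Tamme that the regulator from algebraic
$K$-theory to analytic Deligne cohomology comes from a morphism of sheaves of commutative ring
spectra. The classical splitting principle implies that such a morphism need only be given on
line bundles, and there it is the exponential of the first Chern class. The argument also yields
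uniqueness. It uses neither connections nor motivic homotopy theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a regular scheme $X$, separated and of finite type over $\Z$. Beilinson's regulator
\cite{Bei85,Bei86} is the Chern character on the higher $K$-groups of $X$. Composing it with the
map from absolute Hodge cohomology to analytic Deligne cohomology, one obtains its analytic
version
\[
K_{*}(X)\to \prod_{p\ge 0} H^{2p-*}_{\mathcal{D},\mathrm{an}}(X,\R(p))\ .
\]
Source and target are the homotopy groups of commutative ring spectra. Products in differential
algebraic $K$-theory require a lift of the regulator to these ring spectra, natural in $X$ and in
an auxiliary manifold.

Such a lift, a morphism of sheaves of commutative ring spectra
\[
r\colon \bK\to H(\IDR)\ ,
\]
is the main result of Bunke and Tamme in \cite[Theorem~2.31]{BT16}. They put metrics and
connections on bundles, take Chern--Weil forms, and remove the choices by homotopification. The
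comparison with Beilinson's map is imported from \cite{BT15}, where it involves logarithmic forms
and geometries controlled at infinity. Bunke, Nikolaus and Tamme \cite{BNT} later found a second
construction, which reaches absolute Hodge cohomology. They represent the target by a motivic ring
spectrum and apply the motivic Snaith theorem \cite{GS,SO}, which obtains $K$-theory from the group
ring of $B\Gm$ by inverting the Bott element. Annala and Iwasa \cite{AI} have since proved a form
of Snaith's theorem without $\mathbb{A}^{1}$-invariance.

Our purpose is to obtain $r$ directly from the formula
\[
\ch(L_{1}\oplus\dots\oplus L_{n})=e^{c_{1}(L_{1})}+\dots+e^{c_{1}(L_{n})}\ .
\]
Formal sums of line bundles make up the free semiring on the monoid $B\Gm$. Its map to the
semiring of all bundles is the inclusion of the monomial matrices into the groups $\GL_{n}$, and by
the splitting principle Deligne cohomology sees this map as an equivalence. So it suffices to
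define $r$ on $B\Gm$. Now $B\Gm$ is a strictly commutative simplicial group, and all the coherence
needed there is contained in the identity $e^{x+y}=e^{x}e^{y}$. The only geometric input is the
cohomology of $B\GL_{n}$, which already enters the definition of the regulator. Neither the choices
of the first construction nor the motivic spectra and Snaith theorem of the second occur.

The passage to monomial matrices goes back to Segal's work on topological $K$-theory \cite{Seg};
see \cite{JP} for a motivic analogue. The plan of mapping out of the group ring of $B\Gm$, and the
uniqueness statement, are modelled on \cite{BNT}. What we add is the observation
(Proposition~\ref{prop:reduction}) that the splitting principle alone controls morphisms of
commutative ring spectra.

Section~\ref{sec:sheaves} recalls the two sheaves. In Section~\ref{sec:regulator} we construct $r$
and identify it with the regulator (Theorem~\ref{thm:main}). We then deduce that $r$ is equivalent
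to the morphism of Bunke and Tamme, and we explain why the proof also applies to absolute Hodge
cohomology.

\section{The sheaves}\label{sec:sheaves}

This section fixes notation, following \cite{BT16}. We work with $\infty$-categories \cite{HTT}
and write $\Spc$ and $\Sp$ for spaces and spectra. Commutative monoids, semirings and ring spectra
are meant in the $E_{\infty}$-sense.

\subsection{The site}

Let $\Mf$ be the site of smooth manifolds with corners and $\Reg$ the Zariski site of regular
separated schemes of finite type over $\Z$. Presheaves live on $\Mf\times\Reg$, and we identify a
scheme $X$ with $*\times X$. Sheafification is denoted by $L$. It preserves finite products.

For a presheaf of spectra $E$ and a presheaf of spaces $Y$, let $E(Y)$ be the spectrum of maps
$\Sigma^{\infty}_{+}Y\to E$, and put $E^{k}(Y):=\pi_{-k}E(Y)$. If $E$ is a sheaf, then
$E(LY)\simeq E(Y)$. For a smooth affine group scheme $G$ over $\Z$, let $BG$ be the presheaf
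$M\times X\mapsto B(G(X))$. It is the colimit of the simplicial scheme $B_{\bullet}G$ with
$B_{n}G=G^{n}$, so $E(BG)$ is the totalization of $E(B_{\bullet}G)$.

\subsection{Semirings and the $K$-theory sheaf}

Let $\CMon$ denote commutative monoids in spaces. We need two general facts about the
$\infty$-category of semirings $\Rig:=\CAlg(\CMon^{\otimes})$.
\begin{enumerate}
\item[(a)] The free monoid functor $\Spc\to\CMon$ and group completion $\CMon\to\Sp$ are symmetric
monoidal left adjoints \cite[Theorem~5.1]{GGN}. On commutative algebras they induce functors
\[
\CMon\to\Rig\xrightarrow{K}\CAlg(\Sp)
\]
with composite $\Sigma^{\infty}_{+}$. The first is left adjoint to taking the multiplicative
monoid, the second to $\Omega^{\infty}$.
\item[(b)] Semirings are the models of an algebraic theory \cite[Appendix~B]{GGN}; see \cite{CHLL}
for an explicit description. That is, there is a small $\infty$-category $\cT$ with objects
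$0,1,2,\dots$ and a fully faithful functor $\Rig\to\mathbf{Fun}(\cT,\Spc)$ which takes $R$ to a
functor with values $k\mapsto R^{k}$.
\end{enumerate}

Let $\Vect(M\times X)$ be the groupoid of locally free $\mathrm{pr}_{X}^{-1}\cO_{X}$-modules of
finite rank. It is a semiring under $\oplus$ and $\otimes$.

\begin{ddd}
The $K$-theory sheaf is $\bK:=L(K(\Vect))$.
\end{ddd}

Locally on $M\times X$, a bundle is trivial and a section of $\mathrm{pr}_{X}^{-1}\cO_{X}$ comes
from a unique section of $\cO_{X}$. Hence the map
\begin{equation}\label{eq:local}
\coprod_{n\ge 0}B\GL_{n}\to\Vect
\end{equation}
given by the trivial bundles becomes an equivalence after sheafification. Its components define
classes $[V_{n}]\in\bK^{0}(B\GL_{n})$. The component $B\Gm\to\Vect$ is a map of commutative monoids
for the tensor product, so $[V_{1}]$ underlies a morphism of presheaves of commutative ring spectra
\[
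\ell\colon\Sigma^{\infty}_{+}B\Gm\to\bK\ .
\]

\subsection{The Deligne complex}

Let $A(M\times X)$ be the complex of smooth complex forms on $M\times X(\C)$. Let $A_{\R}$ consist
of the real forms, and $\cF^{p}$ of the forms of holomorphic degree at least $p$ along $X(\C)$. We
write $\R(p):=(2\pi i)^{p}\R$, and $t$ for the coordinate of $I:=[0,1]$.

\begin{ddd}
For $p\ge0$ put
\[
\IDR_{\C}(p)(M\times X):=\big\{\omega\in A(I\times M\times X)\ \big|\
\omega_{|t=0}\in(2\pi i)^{p}A_{\R},\ \omega_{|t=1}\in\cF^{p}\big\}[2p]\ .
\]
Let $\IDR(p)$ be the invariants under simultaneous conjugation of $X(\C)$ and of the coefficients.
The wedge product makes $\IDR:=\prod_{p\ge0}\IDR(p)$ a presheaf of commutative differential graded
$\R$-algebras. Its Eilenberg--MacLane ring spectrum is denoted by
\[
\bH:=H(\IDR)=\prod_{p\ge0}\bH(p)\ .
\]
\end{ddd}

Restriction to the two end points is a surjection $A(I\times-)\to A\oplus A$, and each of its
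components is left inverse to the quasi-isomorphism $A\to A(I\times-)$. So $\IDR_{\C}(p)[-2p]$ is
the homotopy pull-back of $(2\pi i)^{p}A_{\R}\to A\leftarrow\cF^{p}$. Equivalently, we have a fibre
sequence
\begin{equation}\label{eq:fibre}
\IDR_{\C}(p)[-2p]\xrightarrow{\ t=0\ }(2\pi i)^{p}A_{\R}\to A/\cF^{p}\ .
\end{equation}
Thus $\bH(p)^{k}(X)=H^{2p+k}_{\mathcal{D},\mathrm{an}}(X,\R(p))$. The last two terms of
\eqref{eq:fibre} satisfy descent by partitions of unity, and conjugation invariants form a direct
summand. Hence $\bH$ is a sheaf.

For $Y=X$ or $Y=BG$, restriction to $t=0$ gives a ring homomorphism
\[
b\colon\bH^{0}(Y)\to\prod_{p\ge0}H^{2p}(Y(\C),\R(p))\ ,
\]
where $BG(\C)$ is the classifying space of the Lie group $G(\C)$. We call $b(y)$ the \emph{Betti
class} of $y$. From now on $c_{1}$ and $\ch$ denote the topological classes in the target of $b$.
They are scaled so that $c_{1}$ has periods in $2\pi i\Z$.

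\section{The regulator}\label{sec:regulator}

We first verify the splitting principle for $\bH$ and use it to reduce the construction of $r$ to
line bundles. We then treat line bundles by an explicit formula and compare the outcome with
Beilinson's definition.

\subsection{The splitting principle}

Let $G=\GL_{n_{1}}\times\dots\times\GL_{n_{k}}$, with diagonal torus $T$ and Weyl group
$W=\Sigma_{n_{1}}\times\dots\times\Sigma_{n_{k}}$. Note that $T$ is itself a group of this form.
The classical splitting principle \cite{Bor} says that restriction is an isomorphism
\begin{equation}\label{eq:borel}
H^{*}(BG(\C),\R)\xrightarrow{\ \cong\ }H^{*}(BT(\C),\R)^{W}\ .
\end{equation}
These spaces are finite-dimensional in each degree. To pass to Deligne cohomology we use the
holomorphic form of a vanishing theorem of Bott \cite{Bott} (see \cite{Tot} for the algebraic
form). We include the proof, which is Bott's argument combined with the unitary trick.

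\begin{lem}\label{lem:bott}
The cosimplicial vector space $\Omega^{q}(B_{\bullet}G(\C))$ of holomorphic $q$-forms has
cohomology only in degree $q$.
\end{lem}

\begin{proof}
Write $G$ for $G(\C)$, $\fg$ for its Lie algebra, and $G_{c}\subset G$ for the product of the
unitary groups, with Haar measure of volume one. For a finite-dimensional holomorphic
representation $E$, let $C^{m}(G,E)$ be the space of holomorphic group cochains $f\colon G^{m}\to E$.
The function $g\mapsto\int_{G_{c}}f(g_{1},\dots,g_{m-1},gu)\,du$ is holomorphic on $G$ and constant
on $G_{c}$, hence constant. It follows that
\[
(hf)(g_{1},\dots,g_{m-1}):=(-1)^{m}\int_{G_{c}}f(g_{1},\dots,g_{m-1},u)\,du
\]
satisfies $\delta h+h\delta=\id$ in degrees $m\ge1$. So $E^{G}\to C^{\bullet}(G,E)$ is a
quasi-isomorphism.

Trivialize the tangent bundle of $G^{n}$ by the $\fg$-valued forms
$\Ad(g_{1}\cdots g_{j-1})(dg_{j}\,g_{j}^{-1})$, $1\le j\le n$. On the fibres $\fg^{n}$, the
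structure maps of $B_{\bullet}G$ then induce those of the nerve $B_{\bullet}\fg$ of the additive
group $\fg$, except that the zeroth face is twisted by $\Ad(g_{1})^{-1}$. Therefore
$\Omega^{q}(B_{\bullet}G)$ is the diagonal of the bicosimplicial vector space
$C^{\bullet}(G,E^{\bullet})$, where $E^{\bullet}:=\Lambda^{q}(B_{\bullet}\fg)^{*}$. By the
Eilenberg--Zilber theorem and the first paragraph, it has the cohomology of $(E^{\bullet})^{G}$.
Antisymmetrization and averaging over $G_{c}$ exhibit $(E^{\bullet})^{G}$ as a direct summand of
$((B_{\bullet}\fg)^{*})^{\otimes q}$. Since $(B_{\bullet}\fg)^{*}$ has cohomology only in degree
one, the K\"unneth formula finishes the proof.
\end{proof}

\begin{prop}\label{prop:splitting}\mbox{}
\begin{enumerate}
\item Restriction $\bH^{*}(BG)\to\bH^{*}(BT)^{W}$ is an isomorphism.
\item Each $\bH(p)^{j}(BG)$ is finite-dimensional, and $b$ is injective on $\bH^{0}(BG)$.
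\end{enumerate}
\end{prop}

\begin{proof}
We evaluate complexes on $B_{\bullet}G$ by forming total complexes. The manifolds $G(\C)^{n}$ are
Stein, so their Dolbeault complexes resolve the spaces of holomorphic forms. By
Lemma~\ref{lem:bott}, the complex $\gr^{q}_{\cF}A(B_{\bullet}G)$ thus has cohomology only in degree
$2q$. The filtration is finite in each degree. Hence $\cF^{p}(B_{\bullet}G)$ has no cohomology below
degree $2p$, and $(A/\cF^{p})(B_{\bullet}G)$ has none above degree $2p-2$. This gives, naturally in
$G$,
\[
H^{j}\big((A/\cF^{p})(B_{\bullet}G)\big)\cong
\begin{cases}
H^{j}(BG(\C),\C), & j\le 2p-2,\\
0, & j\ge 2p-1.
\end{cases}
\]
Insert this into the long exact sequence of \eqref{eq:fibre}. We obtain (2) for $\IDR_{\C}(p)$ at
once, the injectivity coming from the case $j=2p-1$. As taking $W$-invariants is exact, we obtain
(1) from \eqref{eq:borel} and the Five Lemma. It remains to take conjugation invariants and the
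product over $p$.
\end{proof}

\subsection{Reduction to line bundles}

Below, $\Map_{\CAlg}$ and $\Map_{\Rig}$ denote mapping spaces of presheaves of commutative ring
spectra and of semirings.

\begin{prop}\label{prop:reduction}
Restriction along $\ell$ is an equivalence
\[
\Map_{\CAlg}(\bK,\bH)\xrightarrow{\ \simeq\ }\Map_{\CAlg}(\Sigma^{\infty}_{+}B\Gm,\bH)\ .
\]
\end{prop}

\begin{proof}
Let $P$ be the presheaf of semirings freely generated by the multiplicative monoid $B\Gm$, and let
$f\colon P\to\Vect$ be the morphism of semirings extending $B\Gm\to\Vect$. Put
$Z:=\Omega^{\infty}\bH$. Since $\bH$ is a sheaf, the adjunctions in (a) identify the map in question
with
\begin{equation}\label{eq:rig}
f^{*}\colon\Map_{\Rig}(\Vect,Z)\to\Map_{\Rig}(P,Z)\ .
\end{equation}
By (b), these are spaces of natural transformations between functors from $\cT$ to presheaves of
spaces. The space of natural transformations $F\to F'$ is the limit of the spaces
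$\Map(F(k),F'(l))$, indexed by the objects $k\to l$ of the twisted arrow category
\cite[Proposition~5.1]{GHN}. So \eqref{eq:rig} is a limit of the maps
$\Map(\Vect^{k},Z)^{l}\to\Map(P^{k},Z)^{l}$, in which all algebraic structure is forgotten. It
therefore suffices to show that
\begin{equation}\label{eq:powers}
\bH(\Vect^{k})\to\bH(P^{k})
\end{equation}
is an equivalence for every $k\ge0$.

By (a), the additive monoid of $P$ is the free commutative monoid on $B\Gm$, and $f$ forms direct
sums. Thus $f$ is the composite
\[
P\simeq\coprod_{n\ge0}(B\Gm^{n})_{h\Sigma_{n}}\simeq\coprod_{n\ge0}B(\Gm^{n}\rtimes\Sigma_{n})
\to\coprod_{n\ge0}B\GL_{n}\to\Vect
\]
of the map given by monomial matrices and the map \eqref{eq:local}. The $k$-th power of
\eqref{eq:local} is an equivalence after sheafification. Hence \eqref{eq:powers} is the product,
over all $(n_{1},\dots,n_{k})$, of the restriction maps $\bH(BG)\to\bH(BT)^{hW}$. Since $\bH$ is
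rational and $W$ is finite, the homotopy groups of $\bH(BT)^{hW}$ are the $W$-invariants in those of
$\bH(BT)$. Now Proposition~\ref{prop:splitting}(1) applies.
\end{proof}

\subsection{The exponential of the first Chern class}

\begin{prop}\label{prop:exp}
Up to equivalence, there is exactly one morphism of presheaves of commutative ring spectra
$\Sigma^{\infty}_{+}B\Gm\to\bH$ whose class in $\bH^{0}(B\Gm)$ has Betti class $e^{c_{1}}$.
\end{prop}

\begin{proof}
We regard simplicial $\Q$-vector spaces and simplicial commutative $\Q$-algebras as modules and
commutative algebras over $H\Q$. Consider the presheaves
\[
U:=B_{\bullet}\Gm\otimes_{\Z}\Q\simeq(\Gm\otimes\Q)[1]\ ,\qquad S:=\prod_{p\ge0}\Sym^{p}U\ ,
\]
with symmetric powers formed in each simplicial degree. Over $\Q$, orbits and homotopy orbits of
$\Sigma_{p}$ agree. Hence $\bigoplus_{p}\Sym^{p}U$ is the free commutative $H\Q$-algebra on $U$, and
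the only homotopy group of $\Sym^{p}U$ is $\Lambda^{p}(\Gm\otimes\Q)$, in degree $p$. In particular
$\bigoplus_{p}\Sym^{p}U\to S$ is an equivalence, so $S$ is free on $U$ as well.

Let $x\colon B_{\bullet}\Gm\to U$ be the canonical homomorphism. Then $e^{x}=\sum_{p}x^{p}/p!$ is a
strict homomorphism from $B_{\bullet}\Gm$ to the multiplicative monoid of $S$. It induces a morphism
of commutative $H\Q$-algebras
\[
\exp\colon H\Q\wedge\Sigma^{\infty}_{+}B\Gm\to S\ .
\]

\emph{Existence.} To a unit $f$ on $X$ we attach, as in \cite[Section~4.1]{BT16}, the closed form
\[
\omega_{f}:=i\,d\arg f+d(t\log|f|)\ .
\]
It is conjugation invariant, imaginary at $t=0$, and equal to $df/f$ at $t=1$. Moreover
$\omega_{fg}=\omega_{f}+\omega_{g}$. So we get a map of complexes $(\Gm\otimes\Q)[1]\to\IDR(1)$,
that is, a map $c\colon U\to\bH(1)$. The Betti class of $c(x)\in\bH(1)^{0}(B\Gm)$ is represented by
the form $i\,d\arg z$ on $B_{1}\Gm(\C)=\C^{\times}$. This form has period $2\pi i$, so the class is
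$\pm c_{1}$. Changing the sign of $c$ if necessary, we have $b(c(x))=c_{1}$.

Since $S$ is free, $c$ extends to a morphism of algebras $\phi\colon S\to\bH$. On the summand
$\Sym^{q}U$ it factors through $\bH(q)$. Hence the component $S\to\bH(p)$ of $\phi$ factors through
the projection to $\Sym^{p}U$, and the $p$-th component of $\phi(e^{x})$ is
$\phi(x^{p}/p!)=c(x)^{p}/p!$. Thus the restriction of $\phi\circ\exp$ to $\Sigma^{\infty}_{+}B\Gm$
has Betti class $e^{c_{1}}$.

\emph{Uniqueness.} The rational Pontryagin ring of an abelian group is the exterior algebra on its
first homology \cite[Theorem~V.6.4]{Bro}. On homotopy groups, $\exp$ is therefore a homomorphism
between two exterior algebras on $\Gm\otimes\Q$. It is the identity in degree one, because the
linear term of $e^{x}$ is $x$. So $\exp$ is an equivalence, and
$H\Q\wedge\Sigma^{\infty}_{+}B\Gm$ is free on $U$. A morphism of algebras from it to $\bH$ is thus
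determined up to equivalence by its restriction to $U$, and a fortiori by its underlying class in
$\bH^{0}(B\Gm)$. By Proposition~\ref{prop:splitting}(2), the Betti class determines the latter.
\end{proof}

\subsection{Comparison with Beilinson's regulator}

We recall the definition of the regulator by universal classes, due to Gillet and Beilinson
\cite[\S2]{Gil}, \cite[\S2]{Bei85}, \cite{Bei86}. On $\Reg$, the sheaf $\Omega^{\infty}\bK$ is the
Zariski sheafification of $\Z\times B\GL^{+}$, in such a way that $\{m\}\times B\GL_{n}$ carries the
class $[V_{n}]-n+m$. Its homotopy groups at $X$ are Quillen's groups $K_{*}(X)$. The classes
$\ch(V_{n})-n+m$ lift uniquely to the absolute Hodge cohomology of $B_{\bullet}\GL_{n}$. The lifts
assemble to a class on $\Z\times B\GL^{+}$, and Beilinson's regulator is the map which this class
induces on homotopy groups after sheafification. Accordingly, the analytic version is induced by a
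map of presheaves on $\Reg$
\begin{equation}\label{eq:rho}
\rho\colon\Z\times B\GL^{+}\to\Omega^{\infty}\bH\qquad\text{with}\qquad
b\big(\rho_{|\{m\}\times B\GL_{n}}\big)=\ch(V_{n})-n+m\ .
\end{equation}

\begin{ddd}
A morphism of sheaves of commutative ring spectra $r\colon\bK\to\bH$ is \emph{normalized} if
$r([V_{1}])$ has Betti class $e^{c_{1}}$.
\end{ddd}

\begin{theorem}\label{thm:main}
There is a normalized morphism
\[
r\colon\bK\to H(\IDR)
\]
of sheaves of commutative ring spectra on $\Mf\times\Reg$, and it is unique up to equivalence. For
every $X\in\Reg$, the map $K_{*}(X)\to H^{-*}(\IDR(*\times X))$ induced by $r$ is the analytic
version of Beilinson's regulator.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:reduction} and \ref{prop:exp} give existence and uniqueness.

Over the diagonal torus, $V_{n}$ is a sum of line bundles $L_{1},\dots,L_{n}$ pulled back from
$B\Gm$. Hence $b(r([V_{n}]))$ restricts to $\sum_{j}e^{c_{1}(L_{j})}$, and by \eqref{eq:borel} it
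equals $\ch(V_{n})$. As $r$ is additive and unital, the map
$\rho'\colon\Z\times B\GL^{+}\to\Omega^{\infty}\bH$ given by $r$ also satisfies the condition in
\eqref{eq:rho}.

This condition determines a map up to homotopy. Indeed, $B\GL\to B\GL^{+}$ is an object-wise
homology equivalence, and therefore
\[
\bH^{0}(B\GL^{+})\cong\bH^{0}(B\GL)\cong\lim_{n}\bH^{0}(B\GL_{n})\ .
\]
There is no $\lim^{1}$-term because the spaces $\bH(p)^{-1}(B\GL_{n})$ are finite-dimensional, and
$b$ is injective on each $\bH^{0}(B\GL_{n})$, both by Proposition~\ref{prop:splitting}(2). So $\rho$
and $\rho'$ are homotopic, and so are their sheafifications. The target consists of infinite loop
spaces, so base points play no role, and the induced maps on homotopy groups agree.
\end{proof}

The theorem of Bunke and Tamme is stated for a particular morphism. Uniqueness recovers this form
of the statement, too.

\begin{kor}
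The Chern--Weil morphism $r'\colon\bK\to H(\IDR)$ of \cite[Definition~2.29]{BT16} is equivalent to
$r$. In particular, it induces the analytic version of Beilinson's regulator.
\end{kor}

\begin{proof}
By definition, $r'$ sends the class of a bundle $V$ on $X$ to the class of
$\Tr\exp(-R^{\widetilde\nabla})$, where $R^{\widetilde\nabla}$ is the curvature of a connection on
the pull-back of $V$ to $I\times X(\C)$. Its Betti class is $\ch(V)$. Apply this to $\cO(1)$ on
$\bbP^{N}$. The classifying map $\bbP^{N}\to L(B\Gm)$ is injective on Betti cohomology in degrees at
most $2N$. Since $N$ is arbitrary, $r'$ is normalized.
\end{proof}

\begin{rem}
Apart from descent and the multiplicative grading by $p$, we used only
Proposition~\ref{prop:splitting} and the forms $\omega_{f}$. The proof therefore also applies to
absolute Hodge cohomology, on the Zariski site $\Reg$ or that of smooth complex varieties. One
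replaces $A$ in the definition of $\IDR(p)$ by the logarithmic forms of weight at most $2p$ (see
\cite{BW} and \cite[Section~3]{BNT}). The resulting sheaf of algebras still contains the
$\omega_{f}$. In place of Lemma~\ref{lem:bott} one uses Deligne's theorem that $H^{2q}(BG(\C))$ is
pure of type $(q,q)$ \cite[9.1.1]{Del}. Before conjugation invariants are taken, it shows that the
absolute Hodge cohomology of $B_{\bullet}G$ with coefficients in $\R(p)$ is
$H^{j-1}(BG(\C),\C/\R(p))$ in degrees $j<2p$, is $H^{2p}(BG(\C),\R(p))$ in degree $2p$, and vanishes
in higher degrees. So Proposition~\ref{prop:splitting} again follows from \eqref{eq:borel}. This
reproves \cite[Theorem~1.1]{BNT}. We make no claim about the finer statements on motivic spectra in
that paper.
\end{rem}

\end{document}
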